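\documentclass{article}
\usepackage{amsmath,amssymb,a4}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{corol}[defi]{Corollary}
\newtheorem{conj}[defi]{Conjecture}
\newtheorem{examp}[defi]{Example}
\newenvironment{prf}{\noindent\textbf{Proof:}\;}{\hfill$\square$\par\medskip}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\sem}[1]{\langle #1\rangle}
\newcommand{\pao}[2]{\langle #1\to #2\rangle}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\dop}{Dop}

\begin{document}

\title{Trading canonicity versus size in\\ Sentential Decision Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sentential decision diagrams (SDDs) generalise OBDDs by replacing the variable order with a tree of variables, the ``vtree''. They become canonical once they are \emph{compressed}. Van den Broeck and Darwiche showed that compression can cause an exponential blow-up when the vtree is kept. This left open whether a better vtree always avoids the blow-up, that is, whether canonical SDDs are as succinct as general SDDs.

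We show that they are not. For every $\varepsilon>0$ there are explicit boolean functions in $N$ variables which have SDDs, and even decision trees, of polynomial size, while their canonical SDDs have size $2^{\Omega(N^{1-\varepsilon})}$ for \emph{every} vtree. The exponent is optimal up to $\varepsilon$. It follows that conditioning on one variable, forgetting one variable, and conjunction or disjunction with one literal can each enlarge a canonical SDD exponentially, even if the vtree of the result is chosen optimally. For these transformations we use the ``doping'' of clause-sets by pure variables, which Gwynne and Kullmann used to separate hierarchies of CNF representations.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A representation of boolean functions is \emph{canonical} if each function has exactly one representative. Canonicity makes equivalence trivial to test and guarantees that equal subproblems are shared. Knowledge Compilation (KC; see \cite{DM02}) studies what such advantages cost in size. For the set of all prime implicates the cost can be exponential, and \cite{GK13} shows that it is paid again at each level of a hierarchy of clause-sets above this normal form. For OBDDs \cite{Bry86} there is no cost, since the canonical diagram is the smallest one for its order. In this report we determine the cost for \emph{sentential decision diagrams} \cite{Dar11}.

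\subsection{Compression and canonicity}

An SDD follows a vtree, a binary tree whose leaves are the variables. At an inner node of the vtree a function is written as $\bigvee_i p_i\wedge s_i$. The ``primes'' $p_i$ partition the assignments to the left variables, and the ``subs'' $s_i$ are functions of the right variables. The SDD is \emph{compressed} if the subs of each such decomposition are pairwise different. After the removal of trivial decompositions, a function has exactly one compressed SDD for a given vtree \cite{Dar11}. These canonical SDDs are the ones used in practice.

Compression merges primes with equal subs, and the merged prime may be much harder than its parts. The closest earlier results are the following.
\begin{enumerate}
\item Van den Broeck and Darwiche \cite{VD15} give functions, \emph{together with vtrees}, for which there is an SDD of quadratic size while the canonical SDD is exponential. They deduce that, with the vtree fixed, canonical SDDs do not support conditioning, conjunction or disjunction in polynomial time.
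\item Bova \cite{Bov16} shows that canonical SDDs are exponentially more succinct than OBDDs. He starts with an uncompressed SDD for the hidden weighted bit function, and adds new variables to make the subs different.
\item Lower bounds valid for all vtrees are obtained from communication complexity, for example in \cite{BL15,BS17,VS24}. They hold for uncompressed SDDs as well, and so cannot distinguish the two languages.
\end{enumerate}

\subsection{Comparing the two languages}

The size of a function in either language is the minimum over all vtrees, and compilers do search for good vtrees. So the result of \cite{VD15} does not answer the basic question (see also the discussion in \cite{Bov16}):
\begin{quote}
Does every function with an SDD of size $s$ have a canonical SDD of size $s^{O(1)}$ for some vtree?
\end{quote}
To our knowledge no super-polynomial separation was known. Our main result, Theorem \ref{thm:sep}, answers the question negatively, with an exponential gap. The separating functions are computed by small decision trees. So SDDs simulate decision trees in polynomial size, and canonical SDDs do not.

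\subsection{Understanding what compression forces}

We take the notion of doping from \cite{GK13}. There a clause-set is \emph{doped} by giving each clause a new variable, generalising a construction from \cite{SST08}. The new variables are pure, and instantiating them selects an arbitrary sub-clause-set. For a tree clause-set every non-empty selection shows up as a prime implicate of its own. The lower bound of \cite{GK13} then comes from a necessary condition: each admissible representation must be a transversal of a ``trigger hypergraph'', and this hypergraph has exponentially many disjoint hyperedges.

Both steps have a counterpart for SDDs. The nodes of a compressed SDD must form a transversal of a family of disjoint pairs $\set{g,\neg g}$, which we call the \emph{forced functions}. When the vtree splits variables off to the left, all instantiations of these variables are forced. When it splits them off to the right, this fails in general, and that is how SDDs gain over OBDDs. But if the variables split off are \emph{pure}, then two instantiations are forced nevertheless. So doping variables make a compressed SDD store exponentially many selections, on whichever side the vtree puts them.

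\subsection{Finding functions which are hard for every vtree}

A doped clause-set is hard only if the vtree meets the doping variables first. We therefore need functions with three properties:
\begin{enumerate}
\item \textbf{Changing roles}: whichever variables the vtree meets first can serve as the doping variables.
\item \textbf{No large blocks}: splitting off many variables to the right at once must be expensive, since a whole block yields only two instantiations.
\item \textbf{Small decision trees}: these yield the small uncompressed SDDs.
\end{enumerate}
We use three groups of variables, any two of which can address a variable of the third. Using the same variables as address and as data is a classical way to defeat all variable orders \cite{BHR95}. The second property is obtained by counting subfunctions in the manner of Nechiporuk \cite{Nec66}, with the standard hashing by polynomials.

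\subsection{Overview on results}

Section \ref{sec:prelim} fixes the notions. Section \ref{sec:forced} develops the lower-bound method and applies it to doped clause-sets. The hard functions are introduced in Section \ref{sec:hard}, and the separation is proved in Section \ref{sec:sep}. Section \ref{sec:kc} treats transformations, and Section \ref{sec:open} lists open problems. The main results are:
\begin{enumerate}
\item Theorem \ref{thm:method} bounds the size of compressed SDDs from below by the number of forced functions.
\item Theorem \ref{thm:store} shows that selections of doping variables are forced along every path of a vtree.
\item Theorem \ref{thm:sep} separates SDDs and decision trees exponentially from canonical SDDs.
\item Theorem \ref{thm:trans} shows that the basic transformations of canonical SDDs are exponential even under a free change of the vtree.
\end{enumerate}

\section{Preliminaries}
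\label{sec:prelim}

\subsection{Boolean functions and clause-sets}

A function \emph{on} a finite set $V$ of variables maps the assignments $a\colon V\to\set{0,1}$ to $\set{0,1}$. We also regard it as a function on any larger set, ignoring the additional variables. If $a$ assigns only some variables of $g$, then $a*g$ is the resulting function on the other variables. A \emph{term} is a satisfiable conjunction of literals.

Clause-sets are read as CNFs. The \emph{cube} of a clause is the term describing the assignments which falsify it. A clause-set $H$ is an \emph{unsatisfiable hitting clause-set} if every assignment lies in the cube of exactly one of its clauses. The paths of a decision tree form such an $H$, with one clause per leaf. The function computed by the tree is given by the sub-clause-set of the leaves labelled $0$.

Following \cite{GK13}, the \emph{doping} of $H=\set{C_1,\dots,C_m}$ is
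\[
\dop(H):=\set{C_1\cup\set{u_1},\dots,C_m\cup\set{u_m}}
\]
for distinct new variables $u_i$. If $H$ is an unsatisfiable hitting clause-set, then $\dop(H)$ equals $u_i$ on the cube of $C_i$.

\subsection{Vtrees and SDDs}

A \emph{vtree} over $W$ is an ordered full binary tree whose leaves are labelled bijectively by $W$. For a node $w$ let $V(w)$ be the set of variables below it. The left and right children of an inner node $w$ are $w^l$ and $w^r$.

\begin{defi}[\cite{Dar11}]\label{def:sdd}
An \textbf{SDD for a vtree node $w$} is an object $\alpha$ of one of the following kinds, and it computes a function $\sem{\alpha}$ on $V(w)$.
\begin{enumerate}
\item A constant, or a literal over $V(w)$, computing itself.
\item A \textbf{decomposition} $\set{(p_1,s_1),\dots,(p_k,s_k)}$ attached to an inner node $z$ of the subtree at $w$. The \textbf{primes} $p_i$ are SDDs for $z^l$, and the \textbf{subs} $s_i$ are SDDs for $z^r$. The functions $\sem{p_i}$ are satisfiable, and each assignment satisfies exactly one of them. The decomposition computes $\bigvee_i\sem{p_i}\wedge\sem{s_i}$.
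\end{enumerate}
An SDD for a vtree is an SDD for its root. Its \textbf{nodes} are the SDDs occurring in it, itself included, and its \textbf{size} is the total number of pairs in its distinct decompositions. It is \textbf{compressed} if in each decomposition the functions $\sem{s_i}$ are pairwise different.
\end{defi}
Remarks:
\begin{enumerate}
\item An SDD of size $s$ has at most $2s+1$ nodes.
\item \emph{Trimming} replaces $\set{(1,\alpha)}$ and $\set{(\alpha,1),(\neg\alpha,0)}$ by $\alpha$. It preserves compression and does not increase the size. For a given vtree each function has exactly one compressed and trimmed SDD \cite{Dar11}, its \emph{canonical SDD}. So bounds on the minimal size of compressed SDDs are bounds on canonical SDDs.
\item A vtree may contain variables on which the function does not depend. Our lower bounds allow this.
\end{enumerate}

\section{Forced functions and doped clause-sets}
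\label{sec:forced}

Subsection \ref{sec:method} gives the lower-bound method, and Subsection \ref{sec:upper} gives the upper bounds we need. In Subsection \ref{sec:pure} we see how pure variables interact with compression.

\subsection{Forced functions}
\label{sec:method}

Consider an inner node $w$ of a vtree and a function $g$ on $V(w)$. The \emph{cofactors} of $g$ are the functions $a*g$ on $V(w^r)$, where $a$ runs through the assignments to $V(w^l)$. For a function $h$ on $V(w^r)$, the \emph{class} $[g:h]$ is the function on $V(w^l)$ given by
\[
[g:h](a)=1 \iff a*g=h.
\]

\begin{defi}\label{def:forced}
Consider a vtree over $W$ and a function $f$ on $W$. The set $\Phi_w=\Phi_w(f)$ of \textbf{forced functions} at the node $w$ is defined from the root downwards.
\begin{enumerate}
\item At the root it is $\set{0,1,f,\neg f}$.
\item $\Phi_{w^r}$ consists of the cofactors of the elements of $\Phi_w$.
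\item $\Phi_{w^l}$ consists of all $[g:h]$ and $\neg[g:h]$, where $g\in\Phi_w$ and $h$ is any function on $V(w^r)$.
\end{enumerate}
\end{defi}
Each $\Phi_w$ contains the constants and is closed under negation, and $\Phi_w(f)=\Phi_w(\neg f)$. The pairs $\set{g,\neg g}$ of non-constant forced functions take the place of the disjoint hyperedges in \cite{GK13}.

\begin{thm}\label{thm:method}
Let a compressed SDD of size $s$ compute $f$. Then for every node $w$ of its vtree and every non-constant $g\in\Phi_w(f)$, some node of the SDD computes $g$ or $\neg g$. Thus $\abs{\Phi_w(f)}\le 4s+4$.
\end{thm}
\begin{prf}
We show by induction from the root that, in addition, the node can be chosen to be an SDD for $w$. At the root this is clear.

Consider an inner node $w$ and $g\in\Phi_w$. We have to treat the cofactors and the classes of $g$. If $g$ is constant, then so are they. Negating $g$ keeps its set of classes and negates its cofactors. So we may assume that $g=\sem{\alpha}$ for a node $\alpha$ which is an SDD for $w$. There are three cases.
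\begin{enumerate}
\item If $\alpha$ is an SDD for $w^r$, then the only cofactor is $g$, and all classes are constant.
\item If $\alpha$ is an SDD for $w^l$, then all cofactors are constant, and the non-constant classes are $g$ and $\neg g$.
\item Otherwise $\alpha=\set{(p_1,s_1),\dots,(p_k,s_k)}$ is attached to $w$. An assignment satisfying $\sem{p_i}$ has the cofactor $\sem{s_i}$. So every cofactor is computed by a sub. Since the $\sem{s_i}$ are pairwise different, $[g:\sem{s_i}]=\sem{p_i}$, and all other classes are $0$.
\end{enumerate}
This completes the induction. With at most $2s+1$ nodes we get $\abs{\Phi_w}\le 2(2s+1)+2$.
\end{prf}

\subsection{Small diagrams for hitting clause-sets}
\label{sec:upper}

The constructions of this subsection are simple. The idea of taking an easy partition as the set of primes is from \cite{VD15,Bov16}, and a more general simulation than Part 1 of Lemma \ref{lem:hit} is given in \cite{BB19}.

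\begin{lem}\label{lem:term}
Let $K$ be a term with $k\ge1$ literals over $V(w)$. Then $K$ and $\neg K$ have compressed SDDs for $w$ of total size at most $4(k-1)$.
\end{lem}
\begin{prf}
For $k=1$ these are literals. For $k\ge 2$ go down to the node where the variables of $K$ are separated, and write $K=K^l\wedge K^r$ with non-empty terms $K^l,K^r$. Use $\set{(K^l,K^r),(\neg K^l,0)}$ for $K$ and $\set{(K^l,\neg K^r),(\neg K^l,1)}$ for $\neg K$. Both are compressed, since $K^r$ is not constant. The bound follows by induction.
\end{prf}

\begin{lem}\label{lem:assemble}
Let $H=\set{C_1,\dots,C_m}$ be an unsatisfiable hitting clause-set over $N\ge1$ variables. Let $\alpha_1,\dots,\alpha_m$ be SDDs for a common vtree over other variables. Then the function which equals $\sem{\alpha_i}$ on the cube of $C_i$ has an SDD whose size is $O(mN)$ plus the sizes of the $\alpha_i$. This SDD is compressed if the $\alpha_i$ are compressed and compute pairwise different functions.
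\end{lem}
\begin{prf}
Let the root have any vtree over the $N$ variables on its left, and the given vtree on its right. Take as primes the cubes of the $C_i$, represented by Lemma \ref{lem:term} (the empty term by the constant $1$), and take the $\alpha_i$ as subs.
\end{prf}

\begin{lem}\label{lem:hit}
Let $H$ be an unsatisfiable hitting clause-set with $m$ clauses over $N\ge 2$ variables.
\begin{enumerate}
\item Every $F\sse H$ has an SDD of size $O(m^2N)$.
\item $\dop(H)$ has a compressed SDD of size $O(mN)$.
\end{enumerate}
\end{lem}
\begin{prf}
For Part 2 use Lemma \ref{lem:assemble} with $\alpha_i=u_i$.

For Part 1 choose a variable $v$. Setting $v$ to $0$ and to $1$ in $H$ gives two partitions of the assignments to the other variables, each into at most $m$ cubes. Their common refinement is a partition into at most $m^2$ cubes. On each of these cubes $F$ is one of the functions $0,1,v,\neg v$. Now apply Lemma \ref{lem:assemble}.
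\end{prf}

\subsection{Pure variables}
\label{sec:pure}

\begin{lem}\label{lem:pure}
Let $w$ be an inner node, and let $g\in\Phi_w$ be monotone in the variables of $V(w^r)$. Then $\Phi_{w^l}$ contains the two functions obtained from $g$ by setting all these variables to $0$, respectively to $1$.
\end{lem}
\begin{prf}
By monotonicity the first function is $[g:1]$, and the second is $\neg[g:0]$.
\end{prf}

\begin{examp}\label{exp:doped}
Consider $H$ as in Lemma \ref{lem:hit}. Take a vtree for $\dop(H)$ with a leftmost path $w_0,\dots,w_m$, starting at the root, where the right child of $w_{i-1}$ is the leaf $u_i$. By Lemma \ref{lem:pure}, all $2^m$ sub-clause-sets of $H$ are forced at $w_m$. They define different functions, since the cubes are disjoint and non-empty. So for this vtree the canonical SDD has size at least $2^{m-2}-1$. For the vtree of Lemma \ref{lem:hit} it has size $O(mN)$.
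\end{examp}

The example shows the mechanism. It also shows why doping alone does not suffice: another vtree escapes it.

\section{Groups of variables doping each other}
\label{sec:hard}

We now define functions for which no vtree escapes. Compared with Example \ref{exp:doped}, a doping variable is shared by many clauses, and it is pure only on a part of the assignments. In Subsection \ref{sec:store} we show that the argument of Lemma \ref{lem:pure} survives on that part.

\subsection{The functions}

Fix an integer $d\ge3$ and a prime $p>d$. We take three disjoint \emph{groups} of $p$ variables each, and call these $3p$ variables \emph{proper}. Each group is indexed by $\FF_p$, and within a given group we identify variables with their indices. Indices are ordered as $0<1<\dots<p-1$. The \emph{weight} of a group under an assignment is the number of its true variables.

A \emph{role} is an ordering $(D,P,Q)$ of the three groups. Here $D$ is the doping group, while $P$ and $Q$ carry an address. For $I\sse P$ with $\abs{I}=d$ let
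\[
\pi_I(t):=\prod_{i\in I}(t-i)\in\FF_p[t].
\]
For such an $I$ and for $J=\set{j,j'}\sse Q$ with $j<j'$, the \emph{target} $\tau(I,J)$ is the variable of $D$ with index $j'+\pi_I(j)$.

\begin{defi}\label{def:f}
An assignment to the proper variables \textbf{fits} the role $(D,P,Q)$ if $P$ has weight exactly $d$, $Q$ has weight exactly $2$, and $D$ has weight at least $d+1$. The function $f_{d,p}$ is $0$ if no role fits. Otherwise it is the value of the target $\tau(I,J)$, where $I$ and $J$ are the sets of true variables in $P$ and $Q$.
\end{defi}
At most one role fits, since $2<d<d+1$.

\begin{lem}\label{lem:tree}
Let $\sigma:=\sum_{i=0}^{d+1}\binom{p}{i}$. Then $f_{d,p}$ has a decision tree with at most $2\sigma^3$ leaves.
\end{lem}
\begin{prf}
To \emph{scan} a group, read its variables in order, until either $d+1$ true variables have been seen or the group is exhausted. A scan has $\sigma$ outcomes. (Its shape is the extremal tree of \cite{GK13} with Horton--Strahler number $d+1$ and height $p$.) After scanning the three groups we know whether a role fits, and if so, we know the target. So at most one more variable has to be read.
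\end{prf}

For Section \ref{sec:kc} we need a slight extension. Let $\Gamma$ be a possibly empty set of further variables, called \emph{guards}, and let
\[
f^\Gamma_{d,p}:=f_{d,p}\wedge\bigwedge_{t\in\Gamma}t .
\]
Until the end of Subsection \ref{sec:small} we fix a vtree which contains the proper variables, the guards, and possibly other variables. We write $\Phi_w$ for $\Phi_w(f^\Gamma_{d,p})$.

\subsection{Storing selections of doping variables}
\label{sec:store}

\begin{defi}\label{def:store}
Consider a role $(D,P,Q)$ and a set $V$ of variables. An assignment $a$ to $V$ is
\begin{enumerate}
\item \textbf{full}, if it sets at least $d+1$ variables of $D$, at least $d$ of $P$, and at least $2$ of $Q$ to true;
\item \textbf{addressing}, if it is full, sets exactly $d$ variables of $P$ and exactly $2$ of $Q$ to true, and sets all guards in $V$ to true;
\item \textbf{blocked}, if it is full but not addressing.
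\end{enumerate}
An addressing assignment has a target $\tau(a)\in D$, which need not lie in $V$. A function $g$ on $V$ \textbf{stores} the set $S\sse D\sm V$ if $g(a)=0$ for all blocked $a$, while for all addressing $a$
\[
g(a)=\begin{cases} a(\tau(a)) & \text{if } \tau(a)\in V,\\ 1 & \text{if } \tau(a)\in S,\\ 0 & \text{otherwise.}\end{cases}
\]
\end{defi}
Remarks:
\begin{enumerate}
\item Nothing is required for assignments which are not full.
\item Every extension of a full assignment to more variables is full, and every extension of a blocked assignment is blocked.
\end{enumerate}

\begin{lem}\label{lem:root}
For every role, $f^\Gamma_{d,p}$ stores $\es$ on the set of all variables of the vtree.
\end{lem}
\begin{prf}
On addressing assignments this holds by Definition \ref{def:f}. Now let $a$ be full with $f^\Gamma_{d,p}(a)=1$. Then all guards are true, and some role fits $a$. As $d\ge 3$, only $Q$ can have weight $2$. Of the other two groups only $P$ can have weight $d$. So $a$ is addressing, and hence not blocked.
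\end{prf}

\begin{thm}\label{thm:store}
Consider a role $(D,P,Q)$, an inner node $w$ with a child $w'$, and let $B:=V(w)\sm V(w')$. Let $g\in\Phi_w$ store $S$. Then some element of $\Phi_{w'}$ stores $S\cup S'$ in each of the following cases:
\begin{enumerate}
\item $B=V(w^l)$, and $S'$ is any subset of $D\cap B$.
\item $B=V(w^r)$, and $S'=\es$ or $S'=D\cap B$.
\end{enumerate}
\end{thm}
\begin{prf}
In the first case let $\beta$ be the assignment to $B$ whose true variables are those of $S'$ and the guards in $B$. Adding $\beta$ to a blocked assignment gives a blocked assignment. Adding it to an addressing assignment gives an addressing assignment with the same target. So the cofactor $\beta*g\in\Phi_{w'}$ stores $S\cup S'$.

In the second case let $e$ be the term on $B$ which states that all variables of $(P\cup Q)\cap B$ are false and all guards in $B$ are true. We determine $a*g$ for the full assignments $a$ to $V(w')$.

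If $a$ is blocked, then so are all its extensions, and $a*g=0$.

Let $a$ be addressing with target $\delta$. An extension of $a$ to $V(w)$ is addressing, with the same target, if it satisfies $e$. Otherwise it is blocked. Therefore
\[
a*g=\begin{cases}
e\wedge\delta & \text{if }\delta\in B,\\
e & \text{if } \delta\in S, \text{ or if }\delta\in V(w') \text{ and } a(\delta)=1,\\
0 & \text{otherwise.}
\end{cases}
\]
For $\delta\in D\cap B$ the three functions $e\wedge\delta$, $e$ and $0$ are pairwise different, because $e$ is satisfiable and does not mention $\delta$. Hence $[g:e]$ stores $S$, and $\neg[g:0]$ stores $S\cup(D\cap B)$. Both functions are in $\Phi_{w'}$.
\end{prf}

\begin{corol}\label{cor:empty}
For every role and every node $w$, some element of $\Phi_w$ stores $\es$.
\end{corol}

\section{Separating SDDs from canonical SDDs}
\label{sec:sep}

This section proves the main result. We follow a path in the vtree and look at the blocks of variables which it splits off. Subsection \ref{sec:large} shows that one large block already forces many cofactors. Subsection \ref{sec:small} shows that otherwise many selections are stored. Subsection \ref{sec:final} draws the conclusion.

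Throughout, $d$ is fixed, and $p$ is sufficiently large in terms of $d$. Let
\[
b:=\lceil d\,p^{1/d}\rceil,\qquad m:=\Big\lfloor\frac{p}{100d}\Big\rfloor .
\]
Then $\binom{b}{d}\ge(b/d)^d\ge p$, and we may assume $b\le p/8$.

Let $w_0,w_1,\dots$ be a path from the root to a leaf which always moves to a child holding at least half of the proper variables of the current node. Its \emph{blocks} are the sets $B_i:=V(w_{i-1})\sm V(w_i)$. A block is \emph{left} or \emph{right} according to the child of $w_{i-1}$ which holds it.

Let $r\ge1$ be the first index for which some group has at least $p/100$ variables outside $V(w_r)$. Such an index exists, since a leaf holds only one variable. We call a block \emph{large} if it is
\begin{itemize}
\item a right block with at least $3b$ proper variables, or
\item a left block with at least $3p/8$ proper variables.
\end{itemize}

\subsection{Large blocks}
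\label{sec:large}

\begin{lem}\label{lem:large}
If $B_i$ is large for some $i\le r$, then the right child of $w_{i-1}$ has at least $2^{m/20}$ forced functions.
\end{lem}
\begin{prf}
Let $w:=w_{i-1}$, $L:=V(w^l)$ and $R:=V(w^r)$. By the choice of $r$, each group has fewer than $p/100$ variables outside $V(w)$.

\emph{Choosing the role.} The child $w_i$ holds more than $2.97p/2=1.485p$ proper variables, of which at most $p$ belong to any one group. So there are two groups which each have more than $0.24p$ variables in $V(w_i)$.

If $B_i=R$, let $P$ be a group with at least $b$ variables in $R$, and choose $D\ne P$ among those two groups. If $B_i=L$, let $D$ be a group with at least $p/8$ variables in $L$, and choose $P\neq D$ among those two groups. In both cases we get a role $(D,P,Q)$ with
\[
\abs{D\cap L}\ge p/8,\qquad \abs{P\cap R}\ge b .
\]

\emph{Finding many targets in $L$.} Choose a family $\mathcal I$ of $m$ different $d$-element subsets of $P\cap R$. Let $J_0$ consist of the $\lceil p/100\rceil$ smallest elements of $Q\cap V(w)$, and let $J_1$ consist of the others. Fewer than $p/50+1$ elements of $\FF_p$ lie outside $J_1$.

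The polynomials $\pi_I$ for $I\in\mathcal I$ are different and monic of degree $d$. So any two of them agree in at most $d-1$ points. Hence there is $j\in J_0$ at which at most
\[
\binom m2\,\frac{d-1}{\abs{J_0}}\le\frac m2\cdot\frac{100\,d\,m}{p}\le\frac m2
\]
pairs of them agree. Thus $A:=\set{\pi_I(j):I\in\mathcal I}$ has at least $m/2$ elements.

For each $x\in A$, the number of $j'\in J_1$ with $j'+x\in D\cap L$ is at least $p/8-p/50-1\ge p/10$. By averaging, some $j'\in J_1$ has this property for at least $\abs A/10\ge m/20$ values $x\in A$.

Let $J:=\set{j,j'}$, and note that $j<j'$. We have found $I_1,\dots,I_k\in\mathcal I$, with $m/20\le k\le m$, whose targets $\delta_\ell:=\tau(I_\ell,J)$ are pairwise different and lie in $L$.

\emph{Counting cofactors.} Choose a set $E\sse D\cap L$ of $d+1$ variables which contains none of the $\delta_\ell$. This is possible since $p/8\ge m+d+1$. We define assignments by listing their true variables:
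\begin{itemize}
\item For $K\sse\set{1,\dots,k}$, the assignment $a_K$ to $L$ makes true the $\delta_\ell$ with $\ell\in K$, the variables of $E$, and those of $(J\cup\Gamma)\cap L$.
\item For $1\le\ell\le k$, the assignment $\beta_\ell$ to $R$ makes true the variables of $I_\ell$ and those of $(J\cup\Gamma)\cap R$.
\end{itemize}
Then $a_K\cup\beta_\ell$ is addressing with target $\delta_\ell$. By Corollary \ref{cor:empty} some $g\in\Phi_w$ stores $\es$ for our role. For this $g$ we have $(a_K*g)(\beta_\ell)=1$ if and only if $\ell\in K$. So the $2^k$ cofactors $a_K*g\in\Phi_{w^r}$ are pairwise different.
\end{prf}

\subsection{Small blocks}
\label{sec:small}

\begin{lem}\label{lem:small}
If none of $B_1,\dots,B_r$ is large, then $\abs{\Phi_{w_r}}\ge 2^{p/(300b)}$.
\end{lem}
\begin{prf}
Let $V:=V(w_r)$. Choose a role $(D,P,Q)$ such that $D$ has at least $p/100$ variables outside $V$.

\emph{Many sets are stored.} Start with Lemma \ref{lem:root}, and apply Theorem \ref{thm:store} along the path. A left block $B_i$ offers $2^{\abs{D\cap B_i}}$ choices for $S'$. A right block $B_i$ which meets $D$ offers two choices, and it has $\abs{D\cap B_i}<3b$. So every block offers at least $2^{\abs{D\cap B_i}/(3b)}$ choices. The blocks are disjoint, and therefore at least
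\[
2^{\abs{D\sm V}/(3b)}\ge 2^{p/(300b)}
\]
different sets $S\sse D\sm V$ are stored by elements of $\Phi_{w_r}$.

\emph{Different sets are stored by different functions.} By Definition \ref{def:store} it suffices to show that every $\delta\in D$ is the target of an addressing assignment to $V$.

Since $B_r$ is not large and $3b\le 3p/8$, each group has fewer than $p/100+3p/8$ variables outside $V$. So each group has more than $0.6p$ variables in $V$.

Let $j$ be the smallest element of $Q\cap V$. Choose $I'\sse P\cap V$ with $d-1$ elements, not containing the index $j$. Then $c:=\prod_{i\in I'}(j-i)$ is non-zero. As $i$ runs through $(P\cap V)\sm I'$, the expression $\delta-c\,(j-i)$ takes more than $0.6p-d$ different values. The set $(Q\cap V)\sm\set j$ has more than $0.6p-1$ elements. Since $1.2p-d-1>p$, there is an $i$ for which $j':=\delta-c\,(j-i)$ lies in this set. Then $j<j'$ and
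\[
\tau(I'\cup\set i,\set{j,j'})=j'+c\,(j-i)=\delta .
\]
Now set to true the variables of this address, the guards in $V$, and any $d+1$ variables of $D\cap V$. Set all other variables of $V$ to false.
\end{prf}

\subsection{The exponential lower bound}
\label{sec:final}

\begin{thm}\label{thm:sep}
Fix $d\ge3$. For all sufficiently large primes $p$ the following holds.
\begin{enumerate}
\item The function $f_{d,p}$ has $3p$ variables, a decision tree with $O(p^{3d+3})$ leaves, and an SDD of size $O(p^{6d+7})$.
\item For every set $\Gamma$ of guards and every vtree, each compressed SDD computing $f_{d,p}^\Gamma$ or $\neg f_{d,p}^\Gamma$ has size at least
\[
\tfrac14\cdot 2^{\,p^{1-1/d}/(600d)}-1 .
\]
In particular this holds for $f_{d,p}$ itself.
\end{enumerate}
\end{thm}
\begin{prf}
Part 1 follows from Lemma \ref{lem:tree} and Part 1 of Lemma \ref{lem:hit}, since $\sigma=O(p^{d+1})$.

For Part 2 let $\lambda:=p^{1-1/d}/(600d)$. From $b\le 2d\,p^{1/d}$ we get $p/(300b)\ge\lambda$. For large $p$ we also have $m/20\ge\lambda$, since $m$ grows linearly in $p$. So by Lemmas \ref{lem:large} and \ref{lem:small}, some node of the vtree has at least $2^\lambda$ forced functions. Now apply Theorem \ref{thm:method}, recalling that a function and its negation have the same forced functions.
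\end{prf}

\begin{corol}\label{cor:eps}
For every $\varepsilon>0$ there is a sequence of functions in $N$ variables which have decision trees and SDDs of size polynomial in $N$, while their canonical SDDs have size $2^{\Omega(N^{1-\varepsilon})}$ for every vtree.
\end{corol}
\begin{prf}
Take $d\ge\max(3,1/\varepsilon)$ and $N=3p$.
\end{prf}

Reduced OBDDs correspond to the canonical SDDs for right-linear vtrees \cite{Dar11}. So every function in $N$ variables has a canonical SDD of size $O(2^N)$, and the exponent in Corollary \ref{cor:eps} cannot exceed $1$.

\section{Knowledge compilation properties}
\label{sec:kc}

Together with \cite{Bov16}, Theorem \ref{thm:sep} places canonical SDDs strictly between OBDDs and SDDs, with an exponential gap on either side. Canonical SDDs are also incomparable with decision trees, since parity has small OBDDs but no small decision trees.

We turn to transformations. For general SDDs over a common vtree, conditioning, forgetting one variable, and binary conjunction and disjunction take polynomial time \cite{Dar11,VD15}. For canonical SDDs they are exponential if the vtree is kept \cite{VD15}. We show that changing the vtree does not help.

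A first instance comes directly from doping. Let $H$ be the clause-set of the decision tree in Lemma \ref{lem:tree}. By Lemma \ref{lem:hit}, $\dop(H)$ has a small canonical SDD. Setting each doping variable to the label of its leaf yields $f_{d,p}$, which has none. With two more variables this collapse is caused by a single step. The device of first making the subs different and then letting them coincide is taken from \cite{VD15,Bov16}.

\begin{thm}\label{thm:trans}
For all sufficiently large primes $p$ there is a function $G$ with a variable $t$ as follows.
\begin{enumerate}
\item $G$ and $\neg G$ have canonical SDDs of size $O(p^{13})$ for a common vtree.
\item Each of the functions
\[
\pao t1*G,\qquad G\wedge t,\qquad \neg G\vee\neg t,\qquad \exists t\,\neg G
\]
has canonical SDDs of size $2^{\Omega(p^{2/3})}$ for every vtree.
\end{enumerate}
\end{thm}
\begin{prf}
Let $f:=f_{3,p}$. Let $H$ be the clause-set of the decision tree from Lemma \ref{lem:tree}, which has $O(p^{12})$ clauses $C_i$. Let $c_i\in\set{0,1}$ be the value of $f$ on the cube of $C_i$. With new variables $t,t'$ define
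\[
G:=(f\wedge t')\vee(\neg t\wedge\dop(H)).
\]

On the cube of $C_i$ the function $G$ equals $s_i:=(c_i\wedge t')\vee(\neg t\wedge u_i)$. The $s_i$ are pairwise different, since $s_i$ depends on $u_i$ and on no other doping variable. Take a vtree over $t$, $t'$ and the $u_i$ in which $t$ is the left child of the root. Then $s_i$ has the decomposition
\[
\set{\,(t,\ c_i\wedge t'),\ (\neg t,\ (c_i\wedge t')\vee u_i)\,}.
\]
Its two subs are different, and each is a constant, a literal or a clause with two literals. So by Lemma \ref{lem:term}, $s_i$ has a compressed SDD of bounded size. Negating the subs gives the same for $\neg s_i$. Part 1 now follows from Lemma \ref{lem:assemble}.

For Part 2, we have $\pao t1*G=f\wedge t'$ and $G\wedge t=f\wedge t'\wedge t$. The function $\neg G\vee\neg t$ is the negation of the latter. Finally $\pao t1*G$ implies $\pao t0*G$, and so $\exists t\,\neg G=\neg(f\wedge t')$. Thus each of the four functions is $f^\Gamma_{3,p}$ or its negation, where $\Gamma=\set{t'}$ or $\Gamma=\set{t,t'}$. Theorem \ref{thm:sep} applies.
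\end{prf}

So a bottom-up compiler which keeps its SDDs canonical can be taken from polynomial to exponential size by conjoining one literal, however it searches for vtrees afterwards. The same result has a polynomial uncompressed SDD for the old vtree.

\section{Conclusion and open problems}
\label{sec:open}

Canonicity has an exponential price for SDDs, and the choice of the vtree cannot remove it. We close with two questions which our proof leaves open.

\subsection{The precise gap}

In Corollary \ref{cor:eps} the degree of the polynomial upper bound grows with $1/\varepsilon$, and the exponent of the lower bound stays below $1$. The loss occurs in Theorem \ref{thm:store}, where a right block contributes one bit regardless of its size. Using more of the classes $[g:h]$ might recover the rest.

\begin{conj}
There are functions in $N$ variables with SDDs of polynomial size, whose canonical SDDs have size $2^{\Omega(N)}$ for every vtree.
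\end{conj}

\subsection{Other pointer functions}

The hidden weighted bit function and the indirect storage access function have small uncompressed SDDs \cite{Bov16,BS17}. Theorem \ref{thm:method} applies to them, but we have not found a counterpart of Theorem \ref{thm:store}. We do not know whether their canonical SDDs are large for every vtree.

\begin{thebibliography}{99}

\bibitem{BL15} P.~Beame and V.~Liew. New limits for knowledge compilation and applications to exact model counting. In \emph{Proc.\ UAI}, 2015. arXiv:1506.02639.

\bibitem{BB19} B.~Bollig and M.~Buttkus. On the relative succinctness of sentential decision diagrams. \emph{Theory of Computing Systems} 63, 2019.

\bibitem{Bov16} S.~Bova. SDDs are exponentially more succinct than OBDDs. In \emph{Proc.\ AAAI}, 2016.

\bibitem{BS17} S.~Bova and S.~Szeider. Circuit treewidth, sentential decision, and query compilation. In \emph{Proc.\ PODS}, 2017. arXiv:1701.04626.

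\bibitem{BHR95} Y.~Breitbart, H.~Hunt~III and D.~Rosenkrantz. On the size of binary decision diagrams representing Boolean functions. \emph{Theoretical Computer Science} 145, 1995.

\bibitem{Bry86} R.~E.~Bryant. Graph-based algorithms for Boolean function manipulation. \emph{IEEE Transactions on Computers} 35, 1986.

\bibitem{Dar11} A.~Darwiche. SDD: A new canonical representation of propositional knowledge bases. In \emph{Proc.\ IJCAI}, 2011.

\bibitem{DM02} A.~Darwiche and P.~Marquis. A knowledge compilation map. \emph{Journal of Artificial Intelligence Research} 17:229--264, 2002.

\bibitem{GK13} M.~Gwynne and O.~Kullmann. Trading inference effort versus size in CNF Knowledge Compilation. arXiv preprint, October 2013.

\bibitem{Nec66} E.~I.~Nechiporuk. On a Boolean function. \emph{Soviet Mathematics Doklady} 7, 1966.

\bibitem{SST08} R.~H.~Sloan, B.~Sz\"or\'enyi and G.~Tur\'an. On $k$-term DNF with the largest number of prime implicants. \emph{SIAM Journal on Discrete Mathematics} 21, 2008.

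\bibitem{VD15} G.~Van den Broeck and A.~Darwiche. On the role of canonicity in knowledge compilation. In \emph{Proc.\ AAAI}, 2015.

\bibitem{VS24} H.~Vinall-Smeeth. Structured d-DNNF is not closed under negation. In \emph{Proc.\ IJCAI}, pages 3593--3601, 2024.

\end{thebibliography}

\end{document}
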